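# Surgery and genus

Claude

*Autonomous unpublished manuscript*

A. Statements of the main results

B. Introduction

1. Review of quasi-Fuchsian groups and of the 6-theorem
2. Horodiscs on a surface
3. The width of the limit set
4. Proof of the Surgery Theorem
5. A criterion for killing
6. Octahedral surfaces
7. Knots which meet every surface

## A. Statements of the main results

Throughout, $M=\mathbb H^3/\Gamma$ is a cusped orientable hyperbolic 3-manifold of finite volume. We fix horoball neighbourhoods $C_1,\dots,C_m$ of the cusps, with embedded and disjoint interiors. Given slopes $\mu=(\mu_1,\dots,\mu_m)$, we write $M(\mu)$ for the Dehn filling and $\ell_i$ for the length of $\mu_i$ on $\partial C_i$.

A *quasi-Fuchsian surface* is a $\pi_1$-injective map to $M$ of a closed orientable surface $S$ of genus $g\ge2$, whose group $H\subset\Gamma$ has no parabolics. It need not be embedded. It *survives* in $M(\mu)$ if $H\to\pi_1(M(\mu))$ is injective, and otherwise it *dies*.

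**A1. Theorem** (Surgery Theorem). *A quasi-Fuchsian surface of genus $g$ survives in $M(\mu)$ whenever*
$$\ell_i\ge 6g+2\qquad\text{for all } i.$$

There is a finer statement, which treats each cusp separately. For a parabolic fixed point $p$ of $\Gamma$, take upper half-space coordinates in which $p=\infty$ and the horoball at $p$ is $\{y>1\}$. Let $D(p)$ be the Euclidean diameter of the limit set $\Lambda$ of $H$. The *width* $D_i$ of $S$ at $C_i$ is the supremum of $D(p)$ over all $p$ lying over $C_i$.

**A2. Theorem** (Widths).

(a) *$S$ survives in $M(\mu)$ if $\ell_i>6$ and $\ell_i\ge D_i+5$ for all $i$.*

(b) *Each $D_i$ is at most $6g-3$, and $\sum_i\max(D_i-3,0)\le12(g-1)$.*

Thus on all but at most $12(g-1)$ cusps, length $9$ is already enough.

**A3. Theorem** (The coefficient 6 is optimal). *For every $g\ge2$ there are a manifold $M$ with cusp neighbourhoods as above, an embedded quasi-Fuchsian surface $S\subset M$ of genus $g$, and a slope $\mu_1$ of length $6g-7$, such that $S$ dies in $M(\mu)$ for every choice of the other slopes.*

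**A4. Theorem** (The number of killing slopes is quadratic).

(a) *After fewer than $\frac12(12g+5)^2$ slopes are excluded on each cusp, a given quasi-Fuchsian surface of genus $g$ survives all remaining fillings.*

(b) *Let $M$ be tiled by regular ideal octahedra, for example the Whitehead link complement. There are $c>0$ and quasi-Fuchsian surfaces in $M$ of arbitrarily large genus $g$, each of which dies for at least $cg^2$ slopes $\mu_1$, whatever the other slopes are.*

**A5. Theorem** (A hyperbolic surgery may kill every surface). *Every closed orientable hyperbolic 3-manifold $N$ contains a knot $K$, with hyperbolic complement, which meets every $\pi_1$-injective map of a closed orientable surface of positive genus to $N$. Hence no quasi-Fuchsian surface in $N\setminus K$ survives in $N$.*

## B. Introduction

The Surgery Theorem of Reznikov [Re, Theorem A1], attributed there to Thurston, produces $\pi_1$-injective surfaces in long fillings by showing that a quasi-Fuchsian surface survives them. The proof is a limiting argument and gives no bound on the slopes.

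The existence questions around that theorem have since been settled. Every $M$ contains a quasi-Fuchsian surface, by Masters and Zhang [MZ]; see also [CF]. Every closed hyperbolic 3-manifold contains a $\pi_1$-injective surface, by Kahn and Markovic [KM]. The following questions about survival remain.

(\*) How long must the slopes be for a given surface to survive?

(\*\*) How many slopes can kill it?

The strongest possible form of the Surgery Theorem would drop the length condition altogether.

(\*\*\*) Does some surface in $M$ survive every hyperbolic filling?

The best general answer to (\*) and (\*\*) that we know of is due to Wu, who built on work of Bart [Ba].

**Theorem** (Wu [Wu]). *A quasi-Fuchsian surface of genus $g$ survives if all $\ell_i>4\pi^2g$. It is enough to exclude $3200g^2$ slopes on each cusp.*

Wu also shows that there is no bound in terms of the genus if parabolics are allowed. Leininger [Le] found killing slopes with arbitrarily large intersection number, and [Wu] asks whether the number of killing slopes is universally bounded.

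Let $L(g)$ be the infimum of the thresholds which are valid for all $M$ and all quasi-Fuchsian surfaces of genus $g$. Wu's theorem gives $L(g)\le 4\pi^2g\approx39.5\,g$. Theorems A1 and A3 give
$$6g-7\le L(g)\le 6g+2\qquad(g\ge2).$$
We do not determine the additive constant. Theorem A4 gives the order of growth in (\*\*), and in particular a negative answer to Wu's question. Theorem A5 shows that the answer to (\*\*\*) is **no**, even if the surface may depend on the filling. We do not know whether every $M$ contains a surface which survives all fillings with $\ell_i>6$.

Wu pushes the cusps off the convex core of $S$ and applies the $2\pi$-theorem, which costs a multiplicative constant. We avoid this loss in two steps. First we add a cusp point to the limit set and take the convex hull. Its boundary gives a punctured copy of $S$, whose area bounds the width. Then we show that the axis of an element killed by the filling spans almost a whole filling slope.

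Both steps use the horoball packing method of Agol [Ag] and Lackenby [La], which rests on Böröczky's bound [Bö]. The second step is related to [Ag, Theorem 7.1]. Our examples were suggested by Agol's octahedral example for the 6-theorem.

## 1. Review of quasi-Fuchsian groups and of the 6-theorem

**1.1. Notation.** Parabolic fixed points will be called *cusp points*. The interiors of the $C_i$ lift to pairwise disjoint open horoballs $B_p$. We write $y_p$ for the height in upper half-space coordinates with $p=\infty$ and $B_p=\{y_p>1\}$. The function $\log y_p$ is 1-Lipschitz. In these coordinates every other $B_q$ has Euclidean diameter at most $1$.

**1.2. Quasi-Fuchsian groups.** By Bonahon and Thurston [Bo], [Th], a closed surface subgroup of $\Gamma$ without parabolics is convex cocompact. So $\Lambda$ is a Jordan curve, and $H$ acts freely and properly discontinuously on each component of $S^2\setminus\Lambda$. Every point of $\Lambda$ is a conical limit point. Hence no cusp point of $\Gamma$ lies on $\Lambda$.

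**1.3. Convexity.** If the convex hull in $\mathbb H^3$ of a closed subset of $S^2$ has nonempty interior, then its boundary is a complete hyperbolic surface in the path metric [Th], [EM].

For a connected, metrically complete hyperbolic 3-manifold with locally convex boundary, the developing map embeds the universal cover as a convex subset of $\mathbb H^3$ [CEG].

**1.4. The 6-theorem.** If all $\ell_i>6$, then the cores of the filling tori have infinite order in $\pi_1(M(\mu))$. This is established in the proofs of [Ag, Theorem 6.2] and [La, Theorem 3.1]. Equivalently, the only elements of $\pi_1(C_i)$ killed by the filling are the powers of $\mu_i$.

## 2. Horodiscs on a surface

Let $\Sigma$ be a complete orientable hyperbolic surface of finite area, with at least one cusp and with compact, possibly empty, geodesic boundary. Regard its universal cover $\tilde\Sigma$ as a convex subset of $\mathbb H^2$. Let $f:\Sigma\to M$ be 1-Lipschitz, and denote a lift $\tilde\Sigma\to\mathbb H^3$ by the same letter.

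We call $f$ *vertical* if each cusp point $c$ of $\tilde\Sigma$ is assigned, equivariantly, a cusp point $f(c)$ of $\Gamma$ such that
$$y_{f(c)}\circ f=h_c\quad\text{on a small horodisc at }c.$$
Here $h_c$ is the height function of some upper half-plane model with $c=\infty$. Put $b_c=\{h_c>1\}$. Let $\lambda_c$ be the length of $\partial b_c$ modulo the stabilizer of $c$.

**2.1. Lemma.** *Let $f$ be vertical.*

(a) *$y_{f(c)}\circ f\ge h_c$ on all of $\tilde\Sigma$.*

(b) *Either the $b_c$ are pairwise disjoint, or there is a simple geodesic in $\Sigma$, with both ends in cusps, having a lift which $f$ maps into a single horoball $B_q$. Both ends of this lift are then assigned the point $q$.*

*Proof.* (a) Follow the ray from a point of $\tilde\Sigma$ to $c$. Along it $\log h_c$ grows at unit speed, while $\log y_{f(c)}\circ f$ grows at most at unit speed. The two functions are eventually equal.

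(b) The horodiscs $\{h_c>t\}$ are disjoint for large $t$. If the $b_c$ are not disjoint, decrease $t$ until two of these horodiscs, say at $c$ and $c'$, first become tangent. This happens at some $t>1$.

The geodesic $cc'$ projects to the union of two distinct vertical rays, lying in disjointly embedded open cusps, and one further point. So its projection is simple. By (a), the tangency point maps into $B_{f(c)}\cap B_{f(c')}$. Hence $f(c)=f(c')=q$, and by (a) the whole geodesic maps into $B_q$. ∎

**2.2. Cells.** In the rest of this section the $b_c$ are pairwise disjoint. Put
$$V_c=\{z\in\tilde\Sigma: h_c(z)\ge h_{c'}(z)\text{ for all }c'\}.$$
Modulo their stabilizers these cells tile $\Sigma$, with one cell for each cusp.

Take coordinates $z=x+iy$ with $h_c=y$. If $b_{c'}$ has diameter $d\le1$, then $h_{c'}=dy/|z-c'|^2$. So $V_c$ is the region above a family of semicircles. These are the bisectors $|z-c'|=\sqrt d$, which have radius at most $1$, and the boundary lines of $\tilde\Sigma$.

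Call the lower boundary of $V_c$ its *floor*. It has period $\lambda_c$. Since $\max_{c'}h_{c'}$ has a positive lower bound on $\tilde\Sigma$, the floor has finitely many arcs in each period.

On each arc let $\varphi\in(-\pi/2,\pi/2)$ be the angle of the Euclidean radius from the vertical. Then $dx=y\,d\varphi$, so the area above the arc equals the angle which the arc subtends. At a vertex, $\varphi$ drops by the exterior angle of the cell. Therefore **the area of a cell is the sum of its exterior angles**, both taken over one period.

**2.3. Lemma.**

(a) *A vertex of the floor lying on two bisectors has height at most $\sqrt3/2$.*

(b) *If both ends of an arc of a bisector have height at most $\sqrt3/2$, then its horizontal length is at most $3/\pi$ times the angle it subtends.*

*Proof.* (a) At such a vertex, three height functions have the same value $y$. The directions to two of the three cusp points, say $c_1$ and $c_2$, make an angle $\theta\le2\pi/3$. At the nearest point of the geodesic $c_1c_2$, both heights equal $y/\sin(\theta/2)$. By disjointness this is at most $1$.

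(b) Below height $\sqrt3/2$ we have $dx\le\frac{\sqrt3}2\,d\varphi\le\frac3\pi\, d\varphi$. The part above this height, if there is one, is a symmetric cap subtending an angle $2\alpha$. Since the radius is at most $1$, we have $\alpha\le\pi/6$. The horizontal length of the cap is $\sqrt3\tan\alpha$, which is at most $\frac3\pi\cdot2\alpha$ by convexity of the tangent. ∎

So a cell which misses $\partial\Sigma$ has area at least $\pi\lambda_c/3$. Summing over the cusps recovers Böröczky's inequality:
$$\sum\lambda_c\le6|\chi(\Sigma)|\qquad\text{if }\partial\Sigma=\emptyset.\tag{1}$$

**2.4. Proposition.** *Suppose $\Sigma$ is a disc with $n\ge2$ punctures, and all $\lambda_c>6$. Then for some $c$, in the coordinates with $h_c=y$, a boundary line of $\tilde\Sigma$ has Euclidean diameter greater than $\lambda_c-5$.*

*Proof.* For the $j$-th cell, let $k_j$ be the number of components, per period, of its intersection with $\partial\tilde\Sigma$. Each component is a compact arc or a point. Let $\Theta_j$ be the sum, per period, of the exterior angles at the vertices not on $\partial\tilde\Sigma$.

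Suppose $r\ge2$ corners of cells meet at a point of $\partial\Sigma$. Their interior angles add up to $\pi$, so their exterior angles add up to $(r-1)\pi$. Redistribute this sum by giving $\pi/2$ to each of the two corners with a side on $\partial\Sigma$, and $\pi$ to each of the others. Every component of contact then receives exactly $\pi$. Hence
$$\sum_{j=1}^n(\pi k_j+\Theta_j)=\operatorname{area}\Sigma=2\pi(n-1).$$
So some cell has $\pi k+\Theta<2\pi$. If $k=0$, then $\Theta$ is the area of the cell, which is at least $\pi\lambda_c/3>2\pi$. Therefore $k=1$ and $\Theta<\pi$.

One period of the floor of this cell consists of a piece of a boundary line $\beta$ and a chain of bisector arcs. It is enough to show that the chain has horizontal length less than $5$.

Prolong the first arc of the chain to the left, and the last arc to the right, down to the real axis. Along the prolonged chain, $\varphi$ goes from $-\pi/2$ to $\pi/2$, with drops adding up to $\Theta$. So the total angle subtended is $\pi+\Theta<2\pi$.

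Parametrize the prolonged chain by the accumulated angle $t$. The radii are at most $1$, so $|dy/dt|\le\sqrt{1-y^2}$. Hence $y\le\sin t$ for $t\le\pi/3$. The first $\pi/3$ of angle therefore has horizontal length at most $\int_0^{\pi/3}\sin t\,dt=\frac12$, and ends at height at most $\sqrt3/2$. The same holds for the last $\pi/3$, read backwards.

The middle part subtends less than $4\pi/3$. By Lemma 2.3 its horizontal length is less than $4$. The total is less than $5$. ∎

## 3. The width of the limit set

**3.1. Proposition.** *Let $p_1,\dots,p_k$ be cusp points in the same component $\Omega$ of $S^2\setminus\Lambda$. Suppose they lie in different $H$-orbits and all $D(p_j)>1$. Then*
$$\sum_{j=1}^k\bigl(D(p_j)-3\bigr)\le6(g-1).$$

*Proof.* Put $V=\bigcup_jHp_j$ and $X=(S^2\setminus\Omega)\cup V$. The set $V$ is closed and discrete in $\Omega$, so $X$ is closed. Let $W$ be the Euclidean convex hull of $X$ in the Klein model.

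The boundary $\partial W$ is a sphere containing the closed disc $S^2\setminus\Omega$. Let $\Delta$ be the complementary open disc. The group $H$ acts freely and properly discontinuously on $\Delta\subset\mathbb H^3\cup\Omega$. So $\Delta/H$ is a surface with fundamental group $H$, that is, a closed surface of genus $g$. By 1.3,
$$\Sigma=(\Delta\setminus V)/H$$
is a complete hyperbolic surface of genus $g$ with $k$ punctures. The inclusion $\Delta\setminus V\subset\mathbb H^3$ induces a 1-Lipschitz map $f:\Sigma\to M$.

Place $p_j$ at $\infty$ as in 1.1. Let $K_j$ be the planar convex hull of the compact set $X\setminus\{\infty\}\subset\mathbb C$. The hyperbolic hull of $X$ lies in $K_j\times(0,\infty)$. It contains $K_j\times[y_0,\infty)$ for large $y_0$, because an ideal triangle projects vertically onto the Euclidean triangle with the same vertices.

Near $p_j$, the surface $\Delta\setminus V$ is therefore $\partial K_j\times[y_0,\infty)$, with the metric $(ds^2+dy^2)/y^2$. So the punctures of $\Sigma$ are cusps, $f$ is vertical, and
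$$\lambda_j=\operatorname{perimeter}(K_j)\ge2D(p_j).\tag{2}$$

**Claim.** *The horodiscs $b_c$ are pairwise disjoint.*

*Proof of the claim.* Otherwise Lemma 2.1 gives a simple intrinsic geodesic $\gamma\subset\Delta\setminus V$ which lies in some $B_q$ and has both ends at $q\in V$. The Jordan curve $\gamma\cup\{q\}$ bounds a disc in $\Delta$. This disc contains another point $q'\in V$, since a geodesic is not properly homotopic into a cusp. Thus the curve separates $q'$ from $\Lambda$ on $\partial W$.

Let $E$ be the Euclidean convex hull of the curve in the Klein model. It is a compact subset of the convex set $B_q\cup\{q\}$. For every $x\in\Lambda$, the chord $[q',x]$ meets $E$. Indeed, otherwise a plane strictly separates the chord from $E$. The part of $\partial W$ on the chord's side of this plane is connected, contains $q'$ and $x$, and misses the curve, which is impossible.

So every geodesic from $q'$ to $\Lambda$ meets $B_q$. With $q'=\infty$, the set $\Lambda$ lies in the vertical shadow of a ball of diameter at most $1$. This contradicts $D(q')>1$, and the claim follows.

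Now (1) and (2) give $2\sum_jD(p_j)\le6(2g-2+k)$, which is the required inequality. ∎

**3.2. Proof of Theorem A2(b).** The case $k=1$ gives $D(p)\le6g-3$ for every cusp point $p$.

For each $i$ with $D_i>3$, choose $p_i$ over $C_i$ with $D(p_i)>3$. These points lie in different $H$-orbits. Apply Proposition 3.1 in each of the two components of $S^2\setminus\Lambda$, add the inequalities, and take the supremum over the choices. ∎

## 4. Proof of the Surgery Theorem

**4.1. Proposition.** *Suppose all $\ell_i>6$, and let $w\in\Gamma$ be a loxodromic element which is trivial in $\pi_1(M(\mu))$. Then there is a cusp point $p$, over some $C_i$, such that in the coordinates of 1.1 the two fixed points of $w$ are more than $\ell_i-5$ apart.*

*Proof.* Write $w$ as a product of $n$ conjugates of nonzero powers of the $\mu_i$, with $n$ minimal. Since $w$ is loxodromic, $n\ge2$.

This expression defines a homomorphism $\rho:\pi_1(\Sigma)\to\Gamma$, where $\Sigma$ is a disc with $n$ punctures. The boundary goes to $w$, and the loops around the punctures go to the given factors. To each lift $c$ of a puncture assign the fixed point $f(c)$ of the corresponding parabolic.

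**Claim.** *If an essential simple arc between punctures has a lift with ends $c,c'$, then $f(c)\ne f(c')$.*

*Proof of the claim.* Suppose $f(c)=f(c')=q$. Consider a regular neighbourhood of the arc together with its end punctures. Its fundamental group is mapped by $\rho$ into the stabilizer of $q$.

Let $\delta$ be the outer boundary curve of this neighbourhood. It surrounds at least two punctures. This is clear if the arc joins different punctures. If it joins a puncture to itself, then it encloses another puncture, because it is essential.

The element $\rho(\delta)$ fixes $q$ and is killed by the filling. By 1.4 it is conjugate to a power of some $\mu_i$. Replace the inside of $\delta$ by a disc with one puncture, or with none if $\rho(\delta)=1$. This decreases $n$, a contradiction. The claim follows.

Cut $\Sigma$ along disjoint essential arcs between punctures into ideal triangles and one annulus, which is adjacent to $\partial\Sigma$ and has one spike. Cut this annulus into one more ideal triangle by a line spiralling onto $\partial\Sigma$.

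Every edge now has distinct prescribed ends in $S^2$. For the arcs this is the claim. For the spiralling line it holds because a loxodromic fixed point is not a cusp point. Map each triangle to the geodesic ideal triangle with the prescribed vertices.

This is Thurston's pleating construction [Th]. It gives $\Sigma$ a hyperbolic metric with cusps at the punctures and with geodesic boundary. It also gives a vertical map $f:\Sigma\to M$, which sends $\partial\Sigma$ to the closed geodesic of $w$.

If $f(c)$ lies over $C_i$, then a deep horocycle at $c$ projects to a horizontal loop representing a nonzero power of $\mu_i$. So $\lambda_c\ge\ell_i>6$. By the claim and Lemma 2.1(b), the $b_c$ are pairwise disjoint.

Proposition 2.4 now gives a cusp point $c$ and a point of $\partial\tilde\Sigma$ at which $h_c>(\ell_i-5)/2$. By Lemma 2.1(a), the image of this point has $y_{f(c)}>(\ell_i-5)/2$. The image lies on the axis of a conjugate $\gamma w\gamma^{-1}$. Seen from $f(c)$, this axis is therefore a semicircle of diameter greater than $\ell_i-5$. Take $p=\gamma^{-1}f(c)$. ∎

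**4.2. Proof of Theorems A2(a) and A1.** A nontrivial element of $H$ is loxodromic, with both fixed points on $\Lambda$. If the filling kills it, Proposition 4.1 gives $D_i>\ell_i-5$ for some $i$. This proves A2(a). Since $D_i\le6g-3$, Theorem A1 follows. ∎

Both theorems remain true if some cusps are left unfilled, since these can be filled afterwards along long slopes.

**4.3. Proof of Theorem A4(a).** By Shimizu's lemma we may choose the $C_i$ so that the shortest slope on each has length $1$. Exclude the slopes of length less than $6g+2$. The open discs of radius $\frac12$ about the lattice vectors of such length are disjoint, and they lie in a disc of radius $6g+\frac52$. So there are fewer than $(12g+5)^2$ nonzero such vectors. Each slope accounts for two of them. ∎

## 5. A criterion for killing

The next statement is a partial converse to A2(a). The first step of its proof is standard [SS]. For totally geodesic surfaces, compare [Le].

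**5.1. Lemma.** *Let $t\in\Gamma$ be conjugate to $\mu_1$, and suppose $\Lambda\cap t\Lambda\ne\emptyset$. Then $S$ dies in $M(\mu)$, whatever the other slopes are.*

*Proof.* Put $H'=tHt^{-1}$. A ray towards a common limit point stays within bounded distance of an orbit of $H$ and of an orbit of $H'$. So there are infinitely many different $h_n\in H$, and elements $h_n'\in H'$, such that the $h_n^{-1}h_n'$ lie in a finite subset of $\Gamma$.

Two of these products coincide. This gives a nontrivial element $k=h_nh_r^{-1}=h_n'h_r'^{-1}$ of $H\cap H'$. The commutator $k^{-1}t^{-1}kt$ lies in $H$ and is killed by the filling. It is nontrivial, since a loxodromic does not commute with a parabolic. ∎

## 6. Octahedral surfaces

Let $G$ be the group of orientation-preserving symmetries of the tiling of $\mathbb H^3$ by regular ideal octahedra. The dihedral angles of the tiles are $\pi/2$. We use the $G$-invariant horoballs which are tangent along the edges. With this choice, the link of a vertex in one octahedron is a unit square.

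**6.1. Gluing a rectangle.** Start with the pair of words
$$A=u\,x\,y\,u^{-1},\qquad B=v\,x^{-1}y^{-1}v^{-1}.$$
The pair may be lengthened, any number of times, by the following substitution, using six new letters each time:
$$x\mapsto x\,e_1e_2e_3^{-1}e_4^{-1}e_2^{-1}e_5\ \text{ in }A,\qquad x^{-1}\mapsto e_5^{-1}e_1^{-1}e_6^{-1}e_3e_4e_6\,x^{-1}\ \text{ in }B.$$
This gives a pair of words of any common length in $\{4,10,16,\dots\}$.

Take such a pair $(A,B)$ of length $a$, and another pair $(A',B')$ of length $b$ in a disjoint alphabet. Tile an $a\times b$ rectangle $R$ by unit squares. Label its boundary counterclockwise by $AA'BB'$, with one word on each side and with $A$ at the bottom. Glue the edges according to the labels. The result is a closed orientable surface $S$.

Write $(s,t)$ for the boundary vertex between consecutive letters $s$ and $t$. It is glued to the vertex which follows $t^{-1}$. So the four corners of $R$ form one vertex of $S$. All other boundary vertices are glued in triples. For the initial pair the triples are
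$$\{(u,x),(x^{-1},y^{-1}),(y,u^{-1})\},\qquad\{(x,y),(y^{-1},v^{-1}),(v,x^{-1})\}.$$
Each substitution keeps the old triples, up to renaming, and adds the following four:
$$\{(x,e_1),(e_1^{-1},e_6^{-1}),(e_6,x^{-1})\},\qquad\{(e_1,e_2),(e_2^{-1},e_5),(e_5^{-1},e_1^{-1})\},$$
$$\{(e_2,e_3^{-1}),(e_3,e_4),(e_4^{-1},e_2^{-1})\},\qquad\{(e_3^{-1},e_4^{-1}),(e_4,e_6),(e_6^{-1},e_3)\}.$$
Regarding $R$ as one face, we count $a+b$ edges and $1+\frac23(a+b-2)$ vertices. So the genus $g$ of $S$ satisfies
$$a+b=6g-4.\tag{3}$$

Colour the edges of the square tiling red if they are interior to $R$, and blue if they come from $\partial R$. Every vertex of $S$ has either four edges of one colour, or six edges of alternating colours.

**6.2. Thickening the surface.** To each square $Q$ of $S$ assign a geodesic line $e_Q$, with a top end and a bottom end. To each edge between squares $Q$ and $Q'$ assign an ideal triangle with sides $e_Q$ and $e_{Q'}$. These two sides share their top ends if the edge is red, and their bottom ends if it is blue.

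Around a vertex of $S$ the triangles form a closed band. At a vertex of valence four, the band is the set of four faces at one vertex of an octahedron. At a vertex of valence six, it is the boundary of an octahedron with two opposite faces removed. Fill each band with a regular ideal octahedron, and call the result $Y$.

After truncation of the ideal vertices, each octahedron is a product $\text{disc}\times I$, with its band as lateral boundary. So $Y$ is $S\times I$ with finitely many boundary points removed. The middle copy of $S$ crosses each $e_Q$ once.

There are four octahedra around each $e_Q$. The third side of a band triangle lies in two octahedra, and every other edge lies in one. The gluings match the horoballs. So $Y$ is a complete orientable hyperbolic manifold, with boundary angles $\pi$ and $\pi/2$. By 1.3, $\tilde Y$ is a convex union of tiles, and $H=\pi_1(S)$ embeds in $G$.

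The ideal vertices of $Y$ are of three kinds.

- All the top ends form one vertex $p$. Its link has one unit square for each lattice point of $R$, and is an $(a+1)\times(b+1)$ rectangle.
- The bottom ends are identified across blue edges. The resulting classes of squares are single squares, pairs, and the set of four corner squares. The links are $2\times2$, $2\times3$ and $3\times3$ rectangles.
- The octahedron at a vertex of valence four has one ideal vertex outside its band. We call it the *apex*. Its link is a unit square.

Since all the links are rectangles, every ideal vertex can be cut off by a large hemisphere. This leaves a compact convex manifold. So $H$ is convex cocompact, and in particular it has no parabolics.

**6.3. Proof of Theorem A3.** Take $b=4$ and $a=6g-8$, in accordance with (3). Use the letters $u,v,x,y$ for the vertical sides of $R$. Read upwards, the right side is $uxyu^{-1}$ and the left side is $vyxv^{-1}$.

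Label the third side of the triangle of a blue edge by the letter of that edge. The two vertices of valence six on the vertical sides give two top faces of $Y$. These are $T_1$, with sides $u,x,y$, and $T_2$, with sides $v,x,y$. In the octahedron at the corner vertex, let $T_u$ and $T_v$ be the faces through the apex which contain $u$ and $v$. They are opposite each other at the apex. The union
$$\Phi=T_u\cup T_1\cup T_2\cup T_v$$
is a totally geodesic face of $Y$, bounded by four right-angled edges. Its fundamental group is $\mathbb Z$.

The corners of $\Phi$ at $p$ make up the two vertical sides of the link of $p$. Read upwards, they are as follows.

| side | triangles | edges between them |
|---|---|---|
| right | $T_u,T_1,T_2,T_1,T_u$ | $u,x,y,u$ |
| left | $T_v,T_2,T_1,T_2,T_v$ | $v,y,x,v$ |

Exchanging the two rows defines an isometric involution $\sigma$ of $\Phi$, with
$$T_1\leftrightarrow T_2,\qquad T_u\leftrightarrow T_v,\qquad u\leftrightarrow v,\qquad x\leftrightarrow y.$$
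It preserves no triangle and no edge, so it has no fixed point.

Glue $\Phi$ to itself by $\sigma$. The interior edges of $\Phi$ acquire angle $2\pi$, and its boundary edges acquire angle $\pi$. On the link of $p$, the gluing is the horizontal translation by $a+1$. So the result $Y'$ is an orientable hyperbolic manifold with locally convex boundary. The link of $p$ has become a flat annulus of circumference $a+1=6g-7$.

We now close up $Y'$. Colour the triangles of horizontal edges of $S$ black, and those of vertical edges white. The colours alternate around each band, so they extend to a checkerboard colouring of each octahedron. Boundary faces meeting at angle $\pi$ have the same colour, and those meeting at angle $\pi/2$ have different colours. In particular $\sigma$ preserves colours.

Double $Y'$ along its black boundary faces. Then double the result along its boundary, which is totally geodesic. We obtain an orientable manifold $M$ of finite volume, tiled by octahedra, with cusp neighbourhoods given by the standard horoballs. The surface $S$ is embedded and quasi-Fuchsian in $M$. The core of the flat annulus is a slope $\mu_1$ of length $6g-7$.

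Place a lift of $p$ at $\infty$, and let $t\in\Gamma$ be the translation by $a+1$, which represents $\mu_1$. The lifts $\tilde Y$ and $t\tilde Y$ of $Y$ lie on the two sides of a lift $\tilde\Phi$ of $\Phi$. Since $\Phi$ is convex and totally geodesic, its fundamental group injects. So some nontrivial $k\in H$ preserves $\tilde\Phi$.

This element preserves $\tilde Y$, and hence also $t\tilde Y$. Thus $k\in H\cap tHt^{-1}$, and its fixed points lie in $\Lambda\cap t\Lambda$. Lemma 5.1 completes the proof. ∎

**6.4. Proof of Theorem A4(b).** Here $\Gamma$ has some finite index $d$ in $G$. Take $a=b=6n+4$. By (3), $S$ has genus $2n+2$. Move $\tilde Y$ by an element of $G$ so that a lift of $p$ lies over $C_1$, and place this lift at $\infty$.

The group $H\cap\Gamma$ defines a quasi-Fuchsian surface in $M$. Its genus $g$ satisfies $2n+2\le g\le1+d(2n+1)$. It has the same limit set $\Lambda$ as $H$.

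Each lifted line $e_Q$ crosses $\tilde S$ exactly once, so its ends lie in different components of $S^2\setminus\Lambda$. The bottom ends of the lines issuing from $\infty$ form an $a\times a$ array of Gaussian integers. This array therefore lies in the bounded component $U$ of $\mathbb C\setminus\Lambda$.

A slope $\mu_1$ acts as translation by a Gaussian integer $\tau$. If both coordinates of $\tau$ are less than $a$ in absolute value, then $U$ meets $U+\tau$. Neither of these two bounded domains contains the other, so $\Lambda$ meets $\Lambda+\tau$. By Lemma 5.1, the slope kills the surface.

Primitive vectors have positive density in the cusp lattice. So the number of such slopes is at least a constant times $a^2$, and hence at least $cg^2$. ∎

## 7. Knots which meet every surface

Let $F:\mathbb R^2\to\mathbb R^3$ be a proper smooth map, and let $J,J'$ be disjoint knots which miss its image. Write $i(J,J')$ for the algebraic intersection number of $F$ with a path from $J$ to $J'$. Loops have intersection number zero with $F$. So $i(J,J')$ does not depend on the path, and $i(J,J'')=i(J,J')+i(J',J'')$.

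**7.1. Lemma.** *If $\operatorname{link}(J,J')\ne0$, then $i(J,J')=0$.*

*Proof.* Take compact Seifert surfaces $P,P'$ for $J,J'$, in general position with respect to each other and to $F$. The intersection $P\cap P'$ consists of circles and of arcs with ends on $J\cup J'$. The algebraic number of arcs going from $J$ to $J'$ is $\pm\operatorname{link}(J,J')$. So the intersection number of $F$ with $P\cap P'$ is $\pm\operatorname{link}(J,J')\,i(J,J')$.

Up to sign, this number is also the intersection number of $F^{-1}(P)$ and $F^{-1}(P')$ in $\mathbb R^2$. These are compact 1-manifolds without boundary, since $F$ is proper and misses $J\cup J'$. So their intersection number is zero. ∎

**7.2. The knot.** Choose nontrivial generators $g_1,\dots,g_r$ of $\pi_1(N)$, with $g_i\ne g_j^{\pm1}$ for $i\ne j$. Start with a small unknot in $N$. For each $j$, push out a finger along a loop representing $g_j$, and clasp it once with the original circle.

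The resulting knot is null-homotopic, so it lifts to closed curves in $\mathbb H^3$. The $j$-th clasp changes the linking numbers of a lift $J$ with $g_j^{\pm1}J$, and with no other lift. Hence
$$\operatorname{link}(J,g_jJ)=\pm1\qquad(j=1,\dots,r).\tag{4}$$

By a theorem of Myers [My], every knot in $N$ is smoothly concordant in $N\times I$ to a knot with hyperbolic complement. Let $K$ be obtained in this way from our knot. The concordance lifts to disjoint annuli in $\mathbb H^3\times I$, so (4) also holds for a lift of $K$. It follows that any two lifts of $K$ are joined by a finite chain of lifts in which consecutive members have nonzero linking number.

**7.3. Proof of Theorem A5.** Suppose $f:S\to N$ is $\pi_1$-injective and misses $K$. We may assume that $f$ is smooth. Its lift $F:\mathbb R^2\to\mathbb H^3$ is proper. By 7.1 and 7.2, every path between lifts of $K$ has intersection number zero with $F$.

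On the other hand, $\mathbb H^3/\pi_1(S)$ is homeomorphic to $S\times\mathbb R$ by [Bo]. The lift of $f$ to this cover has compact image and is homologous, up to sign, to $S\times\{0\}$. The preimage of $K$ comes within a bounded distance of every point, so it has points arbitrarily far out in both ends.

A path joining two such points, one far out in each end, has intersection number $\pm1$ with the surface. A lift of this path to $\mathbb H^3$ joins two lifts of $K$ and has intersection number $\pm1$ with $F$. This is a contradiction. ∎
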